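# A short proof of the congruence-simplicity criterion for Steinberg algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nam and Zumbrägel characterized the congruence-simple Steinberg algebras of second-countable ample groupoids over semifields. We give a short proof from the definitions. It treats fields and the Boolean semifield together, and uses no earlier simplicity theorem, no Baire category argument and no inverse semigroup algebras. It works for every ample groupoid and every coefficient semiring. We also answer their question about the Grigorchuk group.

## 1. The theorem and its history

Throughout, $G$ is a nonempty ample groupoid, not necessarily Hausdorff, and $S$ is a semiring, not necessarily commutative. For $f,g$ in the Steinberg algebra $A_S(G)$, put
$$\operatorname{Eq}(f,g)=\{\gamma\in G: f(\gamma)=g(\gamma)\}.$$

**Theorem.** *The algebra $A_S(G)$ is congruence-simple if and only if*

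1. *$S$ is congruence-simple;*
2. *$G$ is minimal and effective;*
3. *$\operatorname{Eq}(f,g)$ is not dense in $G$ for any two distinct $f,g\in A_S(G)$.*

*A semifield satisfies (1) if and only if it is a field or the Boolean semifield $\mathbb B$.*

For second-countable $G$ and a semifield $S$, this is the main theorem of Nam and Zumbrägel [NZ2, Theorem 3.8].

### Previous results and proofs

The Hausdorff case is due to Brown, Clark, Farthing and Sims [BCFS] over $\mathbb C$. See [St2] for arbitrary fields and [NZ1] for commutative semirings. The relevant proofs in the non-Hausdorff case are the following.

- **Fields, second-countable $G$.** Clark, Exel, Pardo, Sims and Starling [CEPSS, Theorem 3.14] use Baire's theorem to find a unit with trivial isotropy. They localize there, and then use the structure of supports to obtain an indicator function in a given ideal. They quote [St2] for the necessity of (2). Nekrashevych's related result [Ne, Proposition 4.1] assumes that units with trivial isotropy are dense.
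- **Fields, arbitrary $G$.** Steinberg and Szakács [SS, Theorem A] remove second countability. They prove a uniqueness theorem for inverse semigroup algebras and transfer it to groupoids by matching algebraic and topological singular ideals.
- **Semifields, second-countable $G$.** The proof in [NZ2] is the only one I know. It quotes the field case and treats $\mathbb B$ separately. That part uses a universal property, a four-case localization at a unit with trivial isotropy, and a comparison of two congruences.

### What is new

The proof below replaces both the field argument and the Boolean argument by one shorter argument. The main change is that we do not localize at a prescribed point. We shrink an open set $V$ of units finitely many times, until compression by $1_V$ turns two given functions into *scalar multiples of $1_V$*. A congruence on the algebra then becomes a congruence on $S$. This needs no subtraction, division or countability. In the other direction, one representation gives all of (1) and (2), and one congruence gives (3).

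To my knowledge, the theorem is also new for non-Hausdorff groupoids over general semirings, and already over $\mathbb B$ when $G$ is not second countable.

The ingredients have precedents, and all are proved here. The lemma in Section 3 is a variant of a standard shrinking argument; see [BCFS, Lemma 3.1] and, for non-Hausdorff groupoids, the proof of [CTT, Proposition 4.1]. Representations on the unit space are used to prove effectiveness in [BCFS, NZ2], and our use of minimality is the usual one. The congruence in Section 4 is the analogue of the singular ideal of [CEPSS], and appears over $\mathbb B$ in [NZ2]. The last sentence of the theorem is a special case of [MF].

## 2. Definitions

A *semiring* has a commutative addition with a zero that is absorbing for multiplication, and an identity $1\ne0$. A *hemiring* need not have an identity. A *semifield* is a commutative semiring whose nonzero elements are invertible, and $\mathbb B=\{0,1\}$ with $1+1=1$. A *congruence* is an equivalence relation compatible with addition and multiplication. A hemiring is *congruence-simple* if its only congruences are equality and the full relation. In that case every nonzero homomorphism out of it is injective.

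An *ample groupoid* is a topological groupoid whose source and range maps $s,r$ are local homeomorphisms, and whose unit space $X$ is locally compact, Hausdorff and totally disconnected. A *slice* is a compact open subset of $G$ on which $s$ and $r$ are injective. We use the basic facts that $X$ is open in $G$, and that the slices form a basis closed under products and inverses [St1].

A set $Y\subseteq X$ is *invariant* if $s(\gamma)\in Y\iff r(\gamma)\in Y$ for all $\gamma$. The groupoid is *minimal* if $\varnothing$ and $X$ are the only open invariant sets. It is *effective* if every open subset of $G$ contained in $\operatorname{Iso}(G)=\{\gamma:s(\gamma)=r(\gamma)\}$ lies in $X$.

The hemiring $A=A_S(G)$ consists of the functions $G\to S$ that are finite sums $\sum a_i1_{B_i}$, with $a_i\in S$ and $B_i$ slices. Addition is pointwise, and multiplication is convolution:
$$(fg)(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)g(\beta),\qquad\text{so that}\qquad (a1_B)(b1_C)=ab\,1_{BC}.$$
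The sums are finite, since each $f\in A$ is nonzero at only finitely many points of each fibre of $r$.

## 3. The conditions are sufficient

**Lemma.** *Let $G$ be effective, let $B_1,\dots,B_n$ be slices, and let $U\subseteq X$ be nonempty and open. There is a nonempty compact open $V\subseteq U$ such that each $VB_iV$ equals $V$ or $\varnothing$.*

*Proof.* For a single slice $B$, we find a nonempty open $V\subseteq U$ such that
$$V\subseteq B\quad\text{or}\quad VBV=\varnothing. \tag{$*$}$$
Consider the open set $D=UBU$.

- If $D$ is empty, take $V=U$.
- If $\varnothing\ne D\subseteq\operatorname{Iso}(G)$, then $D\subseteq X$ by effectiveness. Take $V=D$.
- Otherwise some $\gamma\in D$ has $s(\gamma)\neq r(\gamma)$. Choose disjoint open sets $P\ni s(\gamma)$ and $Q\ni r(\gamma)$ in $U$, and take $V=s(QBP)\subseteq P$. Every arrow of $B$ with source in $V$ has range in $Q$, so $VBV=\varnothing$.

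Property $(*)$ passes to subsets of $V$. We may therefore treat $B_1,\dots,B_n$ in turn, and then shrink to a nonempty compact open set. Finally, $V\subseteq B$ implies $VBV=V$, because $s$ is injective on $B$. ∎

Assume (1)–(3), and let $\sim$ be a congruence on $A$ with $f\sim g$ for some $f\ne g$. We show that every element of $A$ is congruent to $0$.

**Translate.** By (3), $f$ and $g$ differ at every point of some nonempty slice $B$. For $\beta\in B$ we have $(f1_{B^{-1}})(r(\beta))=f(\beta)$, and likewise for $g$. Replacing $f,g$ by $f1_{B^{-1}},g1_{B^{-1}}$, we may assume that they differ at every point of a nonempty open set $U\subseteq X$.

**Compress.** Write $f=\sum a_i1_{B_i}$ and $g=\sum b_i1_{B_i}$, allowing zero coefficients, and take $V\subseteq U$ from the lemma. Since each $1_V1_{B_i}1_V$ is $1_V$ or $0$, there are $a,b\in S$ with
$$a1_V=1_Vf1_V\ \sim\ 1_Vg1_V=b1_V .$$
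Evaluating at any $x\in V$ gives $a=f(x)\neq g(x)=b$. Thus the pullback of $\sim$ along the homomorphism $S\to A$, $c\mapsto c1_V$, is a congruence other than equality. By (1) it is full, so $1_V\sim0$.

**Spread.** For every slice $B$, the compact open set $K=r(BV)$ satisfies $1_K=1_B1_V1_{B^{-1}}\sim0$. The union of these sets is $r(s^{-1}(V))$, which is nonempty, open and invariant. By minimality it is $X$.

Given a slice $C$, cover $s(C)$ by finitely many such sets $K_1,\dots,K_m$. The sets $L_j=K_j\setminus\bigcup_{i<j}K_i$ are disjoint, compact and open, and they still cover $s(C)$. For every $c\in S$ we get
$$c1_C=\sum_j (c1_{CL_j})\,1_{K_j}\sim0 .$$
Every element of $A$ is a sum of elements $c1_C$, so $\sim$ is full. ∎

## 4. The conditions are necessary

Assume that $A$ is congruence-simple.

**Conditions (1) and (2).** Let $Y\subseteq X$ be nonempty and invariant. Let $q\colon S\to T$ be the quotient map of any congruence that is not full, so that $1\neq0$ in $T$. Let $A$ act on functions $\varphi\colon Y\to T$ by
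$$(\pi(f)\varphi)(y)=\sum_{r(\gamma)=y}q(f(\gamma))\,\varphi(s(\gamma)).$$
The map $\pi\colon A\to\operatorname{End}(T^Y,+)$ is additive. It is multiplicative because both $\pi(fg)\varphi$ and $\pi(f)\pi(g)\varphi$ have the value
$$\sum_{r(\alpha)=y}\ \sum_{r(\beta)=s(\alpha)}q(f(\alpha))\,q(g(\beta))\,\varphi(s(\beta))$$
at $y$. For compact open $V\subseteq X$, the operator $\pi(1_V)$ is multiplication by $1_{V\cap Y}$. So $\pi$ is nonzero, and therefore injective for every choice of $Y$ and $q$. This has three consequences.

- If $q(a)=q(b)$, then $\pi(a1_V)=\pi(b1_V)$ for every $V$, so $a=b$. Hence $S$ is congruence-simple.
- Let $W\ne X$ be open and invariant, and take $Y=X\setminus W$. Every compact open $V\subseteq W$ has $\pi(1_V)=0$, and so is empty. Hence $W=\varnothing$, and $G$ is minimal.
- If a slice $B$ lies in $\operatorname{Iso}(G)$, then $\pi(1_B)=\pi(1_{r(B)})$, so $B=r(B)\subseteq X$. Hence $G$ is effective.

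**Condition (3).** Write $f\approx g$ if $f$ and $g$ agree outside some nowhere dense set $N\subseteq G$. Finite unions of nowhere dense sets are nowhere dense, so $\approx$ is an equivalence relation compatible with sums.

If $f,g$ agree outside $N$ and $h=a1_B$, then $fh,gh$ agree outside $NB$, and $hf,hg$ agree outside $BN$. These sets are nowhere dense, because multiplication by the slice $B$ on either side is a homeomorphism between open subsets of $G$. For instance, right multiplication maps $s^{-1}(r(B))$ onto $s^{-1}(s(B))$, and its inverse is right multiplication by $B^{-1}$. Thus $\approx$ is a congruence. It is not full, since $1_B\not\approx0$ for a nonempty slice $B$. Hence it is equality.

Now suppose that $\operatorname{Eq}(f,g)$ is dense, and express $f$ and $g$ using slices $B_1,\dots,B_n$. The boundary of an open set is nowhere dense, so $N=\bigcup_i\partial B_i$ is nowhere dense. Each point outside $N$ has a neighbourhood on which $f$ and $g$ are both constant. That neighbourhood meets $\operatorname{Eq}(f,g)$, so the two constants are equal. Thus $f\approx g$, and so $f=g$. ∎

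**Semifields.** It remains to prove the last sentence of the theorem. Fields and $\mathbb B$ are clearly congruence-simple. Conversely, let $S$ be a congruence-simple semifield. If $a+b=0$ for some $a\ne0$, then $1+a^{-1}b=0$, so $S$ has additive inverses and is a field. Otherwise, the map $S\to\mathbb B$ sending $0$ to $0$ and everything else to $1$ is a surjective homomorphism. It must be injective, so $S\cong\mathbb B$. This completes the proof of the theorem. ∎

## 5. Consequences

Nothing in this section is needed for the theorem.

Call $G$ *topologically free* if every nonempty open subset of $G$ contained in $\operatorname{Iso}(G)$ meets $X$. The next corollary extends the sufficiency half of [SS, Theorem A′] from fields to semirings.

**Corollary 1.** *If $S$ is congruence-simple and $G$ is minimal and topologically free, then $\approx$ is the largest congruence on $A$ that is not full. In particular, $A/{\approx}$ is congruence-simple.*

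*Proof.* The lemma still holds: take $V=D\cap X$ in its second case. Section 3 then shows that a congruence is full once it contains a pair $(f,g)$ for which $\operatorname{Eq}(f,g)$ is not dense. Section 4 shows, without using simplicity, that $\approx$ is a congruence that is not full and contains all the other pairs. ∎

Over $\mathbb B$, the sufficient condition of [NZ2, Corollary 3.9] is also necessary. Recall that a set is *regular open* if it is the interior of its closure.

**Corollary 2.** *The algebra $A_{\mathbb B}(G)$ is congruence-simple if and only if $G$ is minimal and effective and every compact open subset of $G$ is regular open.*

*Proof.* Since $1+1=1$, the elements of $A_{\mathbb B}(G)$ are exactly the functions $1_U$ with $U\subseteq G$ compact open. We show that (3) is equivalent to the regularity condition.

Assume (3), and let $B\subseteq\overline U$ be a slice. Then $1_U$ and $1_{U\cup B}$ agree outside $\partial U$, so $B\subseteq U$. Hence $U$ is regular open.

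Conversely, let $U,W$ be compact and regular open, with $\operatorname{Eq}(1_U,1_W)$ dense. The open set $U\setminus\overline W$ misses this dense set, so it is empty. Thus $U\subseteq\operatorname{int}\overline W=W$, and by symmetry $U=W$. ∎

The last corollary answers the open problem at the end of [NZ2]. It follows from Corollary 2 and the observation in [CEPSS] that the groupoid in question has a compact open set that is not regular open. We give a direct check.

**Corollary 3.** *If $G$ is the tight groupoid of the Grigorchuk group, then $A_{\mathbb B}(G)$ is not congruence-simple.*

*Proof.* Here $X=\{0,1\}^{\mathbb N}$. Among the standard generators $a,b,c,d$, the last three fix both letters and have sections
$$b|_0=c|_0=a,\quad d|_0=e,\qquad b|_1=c,\quad c|_1=d,\quad d|_1=b,$$
where $e$ is the identity. The germs of a group element $t$ form a slice $U_t$. The germ of $t$ at $\xi$ is a unit exactly when $t$ fixes some finite prefix $w$ of $\xi$ and $t|_w=e$.

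Put $U=U_b\cup U_c\cup U_d$. The elements $b,c,d$ fix $1^n$, and their sections there are $b,c,d$ in some order. None of these is $e$, so $1^\infty\notin U$. One of them is $d$, so $U$ contains every unit with prefix $1^n0$, for each $n\ge0$. Thus $X\setminus U=\{1^\infty\}$. The functions $1_U$ and $1_{U\cup X}$ differ at exactly this one point, which is not isolated. So (3) fails. ∎
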